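\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\renewcommand{\H}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Actions of solvable groups of finite rank and of metabelian groups on hyperbolic metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
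\maketitle

\begin{abstract}
We classify the cobounded actions on hyperbolic spaces of all virtually solvable groups of finite rank, and in particular of all polycyclic groups. The non-elementary actions are parametrized by the invariant subspaces of finitely many real and $p$--adic representations, and each is equivalent to an action on a Heintze group, a tree, or a millefeuille space. For a finitely generated metabelian group we prove a dichotomy. In Krull dimension at most one there is a classification of the same kind. In every higher dimension, the poset of actions contains the power set of $\N$.
\end{abstract}

\section{Introduction}

The group $BS(1,n)=\Z[1/n]\rtimes\Z$ acts by affine maps on $\R$, and on $\Q_p$ for each prime $p$ dividing $n$. The first action extends to the hyperbolic plane. Each non-empty set of such primes gives an action on a tree. Abbott--Rasmussen \cite{AR1} proved that, together with the actions on a line and a point, these exhaust the cobounded actions of $BS(1,n)$ on hyperbolic spaces.

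Their list has one ingredient for each place of $\Q$, which suggests a theorem for every solvable group of rational matrices. Such a group may have non-abelian unipotent part, eigenvalues of absolute value one, and many homomorphisms to $\R$, and its unipotent part need not be complemented. In this paper we prove a classification which allows all of this. We also show that, for metabelian groups and for solvable linear groups in characteristic zero, there is a sharp boundary beyond which no classification of this kind exists.

\subsection{Hyperbolic structures on groups}

Let $\H(G)$ be the poset of \emph{hyperbolic structures} on $G$, that is, of cobounded actions on hyperbolic spaces up to coarsely equivariant quasi-isometry \cite{ABO}. For amenable $G$ its general shape is easy to describe (Proposition \ref{prop:shape}). The smallest element is the elliptic structure. Above it lies the antichain of lineal structures, which come from isometric actions on $\R$. A non-zero homomorphism $\chi\colon G\to\R$ gives such an action by translations, and we call the resulting structure $\ell_\chi$. All other structures are quasi-parabolic. Let $\H_\chi(G)$ be the set of those whose Busemann character is a positive multiple of $\chi$. Its elements dominate $\ell_\chi$ and no other lineal structure, and quasi-parabolic structures belonging to different rays $\R_{>0}\chi$ are incomparable. So the problem is to compute each $\H_\chi(G)$.

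A group has \emph{finite rank} if, for some $r$, all of its finitely generated subgroups can be generated by $r$ elements. Polycyclic groups and finitely generated solvable subgroups of $GL_n(\overline\Q)$ are examples. Let $G$ be virtually solvable of finite rank, with largest torsion normal subgroup $\tau(G)$. By a theorem of Mal'cev (see \cite[Section 5.2]{LR}), $G/\tau(G)$ has a torsion-free nilpotent normal subgroup $N$ whose quotient is finitely generated and virtually abelian. Fix one. Let $\fn$ be its rational Lie algebra, on which $G$ acts by the adjoint representation, and let $\Lambda\subseteq\fn$ be the additive span of $\log N$. For a place $v$ of $\Q$, write
\[
\fn_v=\fn\otimes\Q_v,\qquad \Lambda_\infty=\fn_\infty,\qquad \Lambda_p=\Lambda\otimes\Z_p,
\]
and let $\fd_v$ be the largest $\Q_v$--subspace contained in $\Lambda_v$.

Suppose that $\chi(N)=0$. A quotient $E$ of $\fd_v$ by a $G$--invariant subspace is \emph{$\chi$--contracted} if the operator norms on $E$ satisfy
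\[
\inf_{n\in N}\|ng\|_E\longrightarrow0\qquad\text{as }\chi(g)\to+\infty .
\]
There is a largest such quotient (Lemma \ref{lem:contracted}), which we denote by $V_{\chi,v}$. If $\chi(N)\ne0$, put $V_{\chi,v}=0$. Write $\Sub(V)$ for the lattice of $G$--invariant subspaces of $V$.

Finally, a finite index normal subgroup $G_0$ acts on $\fn\otimes\overline\Q$ by triangular matrices. The \emph{weights} of a subquotient of $\fn_v$ are the homomorphisms $-\log|\lambda|_v\colon G_0\to\R$, where $\lambda$ runs over its diagonal entries in $\overline{\Q}_v$. We compare them with $\chi$ by restricting $\chi$ to $G_0$.

\begin{thm}\label{thm:main}
Let $G$ be a virtually solvable group of finite rank and let $\chi\colon G\to\R$ be a non-zero homomorphism.
\begin{enumerate}[(a)]
\item Almost all $V_{\chi,v}$ vanish, and $\H_\chi(G)\cup\{\ell_\chi\}$ is isomorphic to the opposite of the poset $\prod_v\Sub(V_{\chi,v})$.
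\item $\H_\chi(G)$ is non-empty if and only if $\chi$ is a positive multiple of a weight of $\fn_v/[\fn_v,\fn_v]$ for some $v$. This happens for only finitely many rays $\R_{>0}\chi$.
\item Every element of $\H_\chi(G)$ contains an action on a millefeuille space. For the element corresponding to $(W_v)$, the space can be taken to be a Heintze group if $W_p=V_{\chi,p}$ for all primes $p$, and a locally finite regular tree if $W_\infty=V_{\chi,\infty}$.
\end{enumerate}
\end{thm}

Heintze groups are the homogeneous manifolds of negative curvature, and millefeuille spaces combine them with trees (Section \ref{sec:mille}). If $G$ is virtually polycyclic, then $\Lambda$ is finitely generated and $\fd_p=0$ for all $p$. If $G/N\cong\Z$ and $N$ is abelian, the contraction condition only concerns eigenvalues. This gives the next two corollaries.

\begin{cor}
Every cobounded action of a virtually polycyclic group on a hyperbolic space is equivalent to an action on a point, a line, or a Heintze group. Moreover, $\H_\chi(G)\cup\{\ell_\chi\}$ is the opposite of $\Sub(V_{\chi,\infty})$.
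\end{cor}

\begin{cor}\label{cor:hnn}
Let $G=\langle\Z^n,t\mid tzt^{-1}=\gamma z\rangle$, where $\gamma$ is any non-singular integer matrix, and let $\chi(t)=1$, $\chi(\Z^n)=0$. Every quasi-parabolic structure lies in $\H_\chi(G)$ or $\H_{-\chi}(G)$. These posets are given by Theorem \ref{thm:main}(a), where $V_{\pm\chi,v}$ is the sum of the generalized eigenspaces of $\gamma^{\pm1}$ on $\Q_v^n$ with eigenvalues of absolute value less than $1$.
\end{cor}

For $BS(1,n)$, the non-zero spaces are $V_{-\chi,\infty}=\R$ and $V_{\chi,p}=\Q_p$ for $p\mid n$, and we recover the poset of \cite{AR1}.

We next drop the assumption of finite rank. If $G$ is finitely generated and metabelian, then $A=[G,G]$ is a finitely generated module over the group ring of $\Delta=G/A$. Let $\dim A$ be the Krull dimension of $\Z\Delta/\Ann(A)$. The groups with $\dim A\le1$ include the metabelian groups of finite rank, the lamplighter groups $(\Z/n\Z)\wr\Z$, and groups such as $\F_p[x^{\pm1},(1+x)^{-1}]\rtimes\Z^2$.

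\begin{thm}\label{thm:meta}
Let $G$ be a finitely generated metabelian group.
\begin{enumerate}[(a)]
\item $\H_\chi(G)$ is non-empty if and only if there is a ring homomorphism from $\Z\Delta/\Ann(A)$ to a field with an absolute value such that $q\mapsto-\log|q|$ is a positive multiple of $\chi$ on $\Delta$.
\item Suppose that $\dim A\le1$. Then $\H_\chi(G)\cup\{\ell_\chi\}$ is isomorphic to the opposite of the poset of closed submodules of the locally compact $\Delta$--module $V_\chi$ of Definition \ref{def:V}. This poset has finite height, and $V_\chi=0$ for all but finitely many rays. Every quasi-parabolic structure contains an action on a millefeuille space.
\item Suppose that $\dim A\ge2$. Then some $\H_\chi(G)$ contains a copy of the poset $2^{\N}$, consisting of actions on trees.
\end{enumerate}
\end{thm}

In case (c) there are chains and antichains of continuum cardinality within a single $\H_\chi(G)$, and we do not list all the structures. It follows that the hypothesis of Theorem \ref{thm:main} is the right one for linear groups in characteristic zero.

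\begin{cor}\label{cor:linear}
Let $G$ be a finitely generated virtually solvable linear group in characteristic zero. Then $G$ has finite rank if and only if $\H(G')$ has no infinite chain for every finite index subgroup $G'\le G$.
\end{cor}

\subsection{About the proof}

A hyperbolic structure is determined by its bounded sets. We first show that a quasi-parabolic structure is determined by $\chi$ and by the bounded subsets of $N$. To avoid assuming that $G$ splits over $N$, we use commutators with an element $t$ which is central modulo $N$. The bounded subsets of $N$ are then described by a confining subset, in the sense of Caprace--Cornulier--Monod--Tessera \cite{CCMT}.

When $N$ is abelian, we embed it as a lattice in a locally compact group $\Omega$ and thicken its bounded sets by compact sets. The points of $\Omega$ with bounded $t$--orbit form a closed subgroup $K$. Confining subsets absorb polynomial growth, so $K$ contains every direction which $t$ does not contract. A compactness argument then shows that bounded means relatively compact modulo $K$. When $N$ is nilpotent, we prove that roots of bounded sets are bounded. This lets us transport the problem to the additive group $\Lambda$.

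\subsection{Other results and results in the literature}

Besides $BS(1,n)$, the poset $\H(G)$ has been computed for lamplighter groups \cite{Bal}, for mapping tori of Anosov maps of the $2$--torus \cite{AR2}, and for certain groups $\Z[1/k]\rtimes\Z^n$ \cite{ABR1}. The paper \cite{ABR1} also extends the theory of confining subsets to split extensions by $\Z^n$.

The closest work is that of Abbott--Balasubramanya--Rasmussen \cite{ABR2}. They compute $\H(G)$ for the groups of Corollary \ref{cor:hnn} when $\gamma$ is expanding and $\Z^n$ is a cyclic $\Z[\gamma]$--module. They pose three problems: to treat all expanding matrices, to treat finitely generated metabelian groups with abelianization of higher rank, and to treat polycyclic groups. Theorem \ref{thm:main} solves the first and third. Theorem \ref{thm:meta} solves the second when $\dim A\le1$, and otherwise determines the characters that occur. The idea of recovering an ideal or a subspace as a limit of rescalings of a confining subset comes from \cite{AR1,ABR2}.

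More recently, Caplinger \cite{Cap} considered groups acting geometrically on a horocyclic product without exchanging the factors. He showed that their quasi-parabolic structures form two posets, whose maxima come from the two factors. These groups have virtually cyclic abelianization, and the two posets are not computed there. His class also contains groups that are not covered here.

The characters in Theorem \ref{thm:meta}(a) are closely related to the valuation sets of Bieri--Groves \cite{BG} and the adelic amoebas of \cite{EKL}. Embedding one-dimensional modules as lattices is a familiar device in algebraic dynamics \cite{EL}. Krull dimension one is also the threshold in Jacoboni's work on random walks on metabelian groups \cite{Jac}.

\section{Background}

\subsection{Hyperbolic structures}

We represent a hyperbolic structure by a generating set $S$ with hyperbolic Cayley graph $\Gamma(G,S)$, and denote it by $[S]$. We have $[S]\preccurlyeq[T]$ exactly when every $T$--bounded subset of $G$ is $S$--bounded. By the Schwarz--Milnor Lemma \cite[Lemma 3.11]{ABO}, a cobounded action on a geodesic space is determined up to equivalence by its \emph{bounded sets}, the subsets of the group whose image under an orbit map is bounded.

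All groups $G$ below are amenable. Hence every structure is elliptic, lineal, or quasi-parabolic. In the last case $G$ fixes a unique boundary point $\xi$, and the Busemann pseudocharacter is a non-zero homomorphism $\chi$ which is bounded on bounded sets \cite[Section 3]{CCMT}. It is non-zero exactly on the loxodromic elements. We choose its sign so that $\xi$ is the repelling point of the elements $t$ with $\chi(t)>0$.

\subsection{Confining subsets}

Let $\alpha$ be an automorphism of a group $H$. A symmetric subset $Q\subseteq H$ is \emph{confining} if $\alpha(Q)\subseteq Q$, $H=\bigcup_{k\ge0}\alpha^{-k}(Q)$, and $\alpha^m(QQ)\subseteq Q$ for some $m\geq 1$. By \cite[Proposition 4.6]{CCMT}, $Q\cup\{t^{\pm1}\}$ then defines a hyperbolic structure on $H\rtimes_\alpha\langle t\rangle$, and this structure is quasi-parabolic if $Q\ne H$. It will be convenient to record all of the bounded sets rather than just $Q$.

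\begin{defn}
A \emph{bornology} on $H$ is a family $\B$ of subsets, called bounded, which contains the singletons and is closed under subsets, finite unions, products and inverses. It is \emph{$\alpha$--confining} if it is preserved by $\alpha^{\pm1}$ and contains a \emph{trap}: a set $Q$ such that each $B\in\B$ satisfies $\alpha^k(B)\subseteq Q$ for all large $k$.
\end{defn}

In that case $\bigcup_{k\ge0}\alpha^k(B)$ is bounded whenever $B$ is. So we may, and always will, take the trap to be symmetric with $1\in Q$ and $\alpha(Q)\subseteq Q$. Then $Q$ is confining, and $\B$ consists of the subsets of the sets $\alpha^{-k}(Q)$. An $\alpha$--confining bornology induces one on each $\alpha$--invariant subgroup by restriction, and on each $\alpha$--invariant quotient by taking images.

\begin{lem}\label{lem:sum}
If $B$ is bounded in an $\alpha$--confining bornology, then so is the set of all products $\alpha^k(b_k)\cdots\alpha(b_1)b_0$ with $k\ge0$ and $b_i\in B$.
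\end{lem}

\begin{proof}
We may assume that $1\in B$. Let $\alpha^m(QQ)\subseteq Q$, put $C=\alpha^{m-1}(B)\cdots\alpha(B)B$, and choose $j$ with $\alpha^j(C)\subseteq Q$. Each product in question is obtained from $1$ by repeating operations $x\mapsto\alpha^m(x)c$ with $c\in C$. If $\alpha^{j+m}(x)\in Q$, then $\alpha^j(\alpha^m(x)c)\in QQ$, and so $\alpha^{j+m}(\alpha^m(x)c)\in Q$. Thus all the products lie in $\alpha^{-j-m}(Q)$.
\end{proof}

\subsection{Bounded sets in a quasi-parabolic action}

Given $\chi$ and an element $t$ with $\chi(t)>0$, we use the following notation throughout:
\[
\alpha(g)=tgt^{-1},\qquad \kappa(g)=\alpha(g)g^{-1},\qquad \Sigma=\{g\in G: |\chi(g)|\le\chi(t)\}.
\]
Direct computation gives
\begin{equation}\label{eq:cocycle}
\kappa(gh)=\kappa(g)\cdot g\kappa(h)g^{-1},\qquad \kappa(gt^j)=\kappa(g),
\end{equation}
\begin{equation}\label{eq:bk}
\alpha^k(g)=b_k(g)\,g,\qquad\text{where }\ b_k(g)=\alpha^{k-1}(\kappa(g))\cdots\alpha(\kappa(g))\kappa(g).
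\end{equation}
Part (a) of the next lemma is standard; compare \cite[Proposition 4.5]{CCMT}.

\begin{lem}\label{lem:basic}
Let $[S]\in\H_\chi(G)$.
\begin{enumerate}[(a)]
\item There is a bounded set $D$ such that each bounded $B\subseteq\Sigma$ satisfies $\alpha^k(B)\subseteq D$ for all large $k$. In particular, the bounded subsets of $\ker\chi$ form an $\alpha$--confining bornology.
\item A set $X\subseteq G$ is bounded if and only if $\chi(X)$ and $\kappa(X)$ are bounded.
\item $\chi$ vanishes on every nilpotent normal subgroup.
\item Every union of finite normal subgroups is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The quasi-geodesic rays $(t^{-k})_k$ and $(gt^{-k})_k$ have the same constants and the same endpoint. So there is $r$, independent of $g$, such that $gt^{-k}$ is within $r$ of some $t^{-j}$ once $k$ is large in terms of $\|g\|_S$. If $g\in\Sigma$, applying $\chi$ bounds $|j-k|$ uniformly. This bounds $d_S(t^{-k},gt^{-k})=\|\alpha^k(g)\|_S$.

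(b) Suppose that $\chi(X)$ and $\kappa(X)$ are bounded. By \eqref{eq:cocycle} we may assume that $X\subseteq\Sigma$. By Lemma \ref{lem:sum}, the elements $b_k(g)$ with $g\in X$ form a bounded set. For each $g\in X$ and large $k$ we have $g\in b_k(g)^{-1}D$, so $X$ is bounded. The converse is clear.

(c) Otherwise we can choose $t$ in the nilpotent normal subgroup. Then some iterate of $\kappa$ maps $\Sigma$ to $1$, and repeated use of (b) shows that $\Sigma$ is bounded. This gives $[S]=\ell_\chi$, a contradiction.

(d) A finite normal subgroup $F$ satisfies $F=\alpha^k(F)\subseteq D$.
\end{proof}

\begin{prop}\label{prop:shape}
Let $G$ be amenable. Its lineal structures correspond to its unbounded isometric actions on $\R$, up to affine conjugacy. A lineal structure dominates no other non-elliptic structure. Each element of $\H_\chi(G)$ dominates $\ell_\chi$, and every non-elliptic structure that it dominates lies in $\H_\chi(G)\cup\{\ell_\chi\}$.
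\end{prop}

\begin{proof}
A lineal Cayley graph is a quasi-line. The subgroup $G^+$ of index at most two fixing its ends has a Busemann character $\psi$, and a subset of $G^+$ is bounded exactly when $\psi$ is bounded on it. An element $r\notin G^+$ conjugates $\psi$ to $-\psi$. So $\psi(r^2)=0$, and the translation action of $G^+$ extends to $G$ with $r$ acting as a reflection. This proves the first statement. The second is in \cite[Section 4]{ABO}.

Let $[T]\in\H_\chi(G)$. It dominates $\ell_\chi$ because $\chi$ is bounded on $T$. Let $[S]\preccurlyeq[T]$ be non-elliptic, with Busemann character $\psi$ on $G^+$, where $G^+=G$ in the quasi-parabolic case. Choose $t\in G^+$, and let $D$ be given by Lemma \ref{lem:basic}(a) for $[T]$. Every element of $\Sigma$ is conjugate by a power of $t$ into $D$, which is $S$--bounded. Hence $\psi$ is bounded on $\Sigma\cap G^+$, so $\psi=c\chi$ with $c\neq 0$. Since $\chi$ is conjugation invariant, $G^+=G$.

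It remains to exclude the case where $[S]$ is quasi-parabolic and $c<0$. There the $S$--bounded subsets of $\ker\chi$ form an $\alpha^{-1}$--confining bornology. So $\ker\chi=\bigcup_{k\ge0}\alpha^{-k}(D\cap\ker\chi)$ is $S$--bounded. Lemma \ref{lem:basic}(b) then gives $[S]=\ell_\chi$, a contradiction.
\end{proof}

\subsection{Millefeuille spaces}\label{sec:mille}

A \emph{millefeuille space} is the fiber product, over Busemann functions, of a Heintze group and a locally finite regular tree. Either factor may be replaced by a line. We use the following result of \cite[Section 7]{CCMT}, in the form given in \cite[Section 2]{Cor}.

\begin{thm}\label{thm:ccmt}
An amenable, non-elementary hyperbolic, locally compact group acts continuously, properly and cocompactly on a millefeuille space. The space can be taken to be a Heintze group if the group is Lie, and a locally finite regular tree if the group is totally disconnected.
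\end{thm}

\section{Confining subsets of abelian and nilpotent groups}

\subsection{Abelian groups}

We say that an automorphism \emph{contracts} a locally compact abelian group if its positive powers tend to $0$ uniformly on compact sets.

\begin{defn}
Let $\alpha$ be an automorphism of an abelian group $\Lambda$. A \emph{completion} of $\Lambda$ is an equivariant homomorphism $\iota\colon\Lambda\to\Omega$, where $\Omega$ is a second countable locally compact abelian group with an automorphism also called $\alpha$, such that the following hold.
\begin{enumerate}[(C1)]
\item Compact sets have finite preimages, and $\Omega=\iota(\Lambda)+F$ for some compact $F$.
\item $\Omega$ is a topological direct sum $U\oplus P$ of $\alpha$--invariant subgroups, and $\alpha$ contracts $U$. For each $x\in P$ there are a compact set $C$ and a polynomial $f$ such that $\alpha^{-k}x$ is a sum of at most $f(k)$ elements of $C$, for all $k\ge0$.
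\end{enumerate}
For a closed subgroup $K\le\Omega$, let $\B_K$ consist of the subsets of $\Lambda$ with relatively compact image in $\Omega/K$.
\end{defn}

\begin{prop}\label{prop:abelian}
Given a completion, every $\alpha$--confining bornology $\B$ on $\Lambda$ equals $\B_K$ for some closed $\alpha$--invariant subgroup $K\supseteq P$.
\end{prop}

\begin{proof}
Call a subset of $\Omega$ bounded if it lies in $\iota(B)+C$ for some $B\in\B$ and some compact $C$. This defines an $\alpha^{\pm1}$--invariant bornology on $\Omega$, in which closures of bounded sets are bounded. By (C1), $\iota(X)$ is bounded if and only if $X\in\B$, and every bounded set lies in some $\iota(B)+F$.

Choose a finite set $Y\subseteq\Lambda$ with $\alpha F\subseteq\iota(Y)+F$. By induction,
\[
\alpha^kF\subseteq\iota(\alpha^{k-1}Y+\dots+\alpha Y+Y)+F .
\]
By Lemma \ref{lem:sum}, $\bigcup_{k\ge0}\alpha^kF$ is bounded. Its sum with the image of a trap of $\B$ is a trap in $\Omega$. So the bornology on $\Omega$ is $\alpha$--confining. Let $Q\subseteq\Omega$ be a closed trap, with $\alpha^m(Q+Q)\subseteq Q$, and put
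\[
K=\{x\in\Omega:\{\alpha^kx\}_{k\in\Z}\text{ is bounded}\}=\bigcap_{k\in\Z}\alpha^kQ .
\]
The first description shows that $K$ is an invariant subgroup. The second shows that it is closed and bounded.

Let $x\in P$, let $C$ be as in (C2), and choose $j$ with $C\subseteq\alpha^{-j}Q$. A sum of at most $2^r$ elements of $C$ lies in $\alpha^{-j-mr}Q$. Hence $x\in\alpha^{k-O(\log k)}Q$ for all large $k$, and so $x\in K$. Thus $P\subseteq K$, and $\alpha$ contracts $\Omega/K\cong U/(U\cap K)$.

Since $K$ is bounded, $\B_K\subseteq\B$. For the reverse inclusion it suffices to show that the image $\overline Q$ of $Q$ in $\Omega/K$ is relatively compact. Suppose that a sequence $x_i\in\overline Q$ leaves every compact set. Fix a relatively compact open neighborhood $O$ of $0$ in $\Omega/K$, and let $k_i\ge0$ be minimal with $\alpha^{k_i}x_i\in O$. Then $k_i\to\infty$. The points $y_i=\alpha^{k_i-1}x_i$ lie in $\alpha^{-1}O\setminus O$, so they accumulate at some $y\ne0$. For fixed $j\geq 0$ and large $i$ we have $\alpha^{-j}y_i\in\overline Q$. Therefore the backward orbit of a lift of $y$ lies in the closure of $Q+K$, which is bounded. Forward orbits are always bounded, so this lift lies in $K$. This contradicts $y\ne0$.
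\end{proof}

\begin{lem}\label{lem:subgroups}
Let $\alpha$ contract a real vector space $U_\infty$ of finite dimension and a totally disconnected locally compact abelian group $U'$. Every closed $\alpha$--invariant subgroup of $U_\infty\times U'$ has the form $K_\infty\times K'$ with $K_\infty$ a subspace. Chains of such subgroups have bounded length. If $U'$ is a finite product of finite-dimensional $p$--adic vector spaces, for distinct primes $p$, then $K'$ is a product of subspaces.
\end{lem}

\begin{proof}
The identity component $K_\infty$ of such a subgroup $K$ is a subspace. The quotient $K/K_\infty$ has a compact open subgroup, which lies in $U'$ because $U_\infty/K_\infty$ has no non-trivial compact subgroup. Every element of $K/K_\infty$ is moved into this subgroup by a power of $\alpha$. This gives the splitting.

Choose a compact open subgroup $U_0\le U'$ with $\alpha U_0\subseteq U_0$. Suppose that $K'\subseteq K''$, and that their intersections with $U_0$ have the same image in the finite group $U_0/\alpha U_0$. Iterating gives $K''\cap U_0\subseteq K'+\alpha^kU_0$ for all $k$, and so $K'=K''$. This bounds the length of chains.

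In the last case, $K'$ is a closed subgroup, hence a product of $\Z_p$--modules. Each of these is open in its $\Q_p$--span. Being $\alpha$--invariant, it equals its span.
\end{proof}

Now let $\Lambda$ be torsion-free of finite rank. Define $\Lambda_v$ and $\fd_v$ as in the introduction, with $\Lambda\otimes\Q$ in place of $\fn$. The group $\Lambda_v/\fd_v$ is compact. Let $\mathbb A$ be the ring of adeles of $\Q$, and put
\[
\Omega(\Lambda)=\{x\in\Lambda\otimes\mathbb A: x_p\in\Lambda_p\text{ for all }p\}.
\]
This is an open subgroup of $\Lambda\otimes\mathbb A$ which meets the cocompact lattice $\Lambda\otimes\Q$ in $\Lambda$. So (C1) holds.

Write $\Lambda\otimes\Q_v=U_v\oplus P_v$, where $U_v$ and $P_v$ are the sums of the generalized eigenspaces of $\alpha$ with $|\lambda|_v<1$ and $|\lambda|_v\ge1$, respectively. Almost all $U_v$ vanish. We have $U_v\subseteq\fd_v$, because $\Lambda_v$ is open and invariant. The powers $\alpha^{-k}$ grow at most polynomially on $P_\infty$. They are bounded on each $P_p$, and they preserve the standard lattice for almost all $p$. Thus (C2) holds with $U=\bigoplus_v U_v$.

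For a family $\fk=(\fk_v)$ of subspaces $\fk_v\subseteq\fd_v$, let $\B_\fk$ consist of the subsets of $\Lambda$ whose image in $\Lambda_v/\fk_v$ is relatively compact for every $v$. If $\fk_v$ is $\alpha$--invariant and $\alpha$ contracts $E_v=\fd_v/\fk_v$, then $P_v\cap\fd_v\subseteq\fk_v$. In that case
\begin{equation}\label{eq:split}
\Lambda_v/\fk_v=E_v\oplus C_v,
\end{equation}
where $C_v=(P_v\cap\Lambda_v)/(P_v\cap\fd_v)$ is compact and $\alpha$--invariant.

\begin{cor}\label{cor:abelian}
Every $\alpha$--confining bornology on $\Lambda$ equals $\B_\fk$ for a family of $\alpha$--invariant subspaces such that $\alpha$ contracts each $\fd_v/\fk_v$. For any two families, $\B_\fk\subseteq\B_{\fk'}$ if and only if $\fk_v\subseteq\fk'_v$ for all $v$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:abelian} and Lemma \ref{lem:subgroups}, the bornology is $\B_K$ with $K=P\oplus\bigoplus_v K_v$, for invariant subspaces $K_v\subseteq U_v$. By \eqref{eq:split}, we may take $\fk_v=K_v\oplus(P_v\cap\fd_v)$.

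Suppose that $\B_\fk\subseteq\B_{\fk'}$. The set $X=\iota^{-1}(\fk_v-F)$ lies in $\B_\fk$, and $\fk_v\subseteq\iota(X)+F$. So the subspace $\fk_v$ is bounded modulo $\fk'_v$, and is therefore contained in $\fk'_v$. The converse is clear.
\end{proof}

\subsection{Nilpotent groups}

The following lemma is classical (see \cite[Chapter 6]{Seg}). We include a short proof.

\begin{lem}\label{lem:m}
For each $c$ there is $m\ge1$ such that $m\Lambda\subseteq\log N$ whenever $N$ is torsion-free nilpotent of class at most $c$ and $\Lambda$ is the additive span of $\log N$.
\end{lem}

\begin{proof}
Let $d$ clear the denominators, up to degree $c$, of the Baker--Campbell--Hausdorff formulas for products and commutators. Let $L_i$ be the additive span of the brackets of length at least $i$ in elements of $\log N$. The sets $M_i=\exp(dL_i)$ are groups with $[M_1,M_i]\le M_{i+1}$, and $\log$ identifies $M_i/M_{i+1}$ with $dL_i/dL_{i+1}$. For $x_1,\dots,x_i\in N$ we have
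\[
\log[x_1^d,\dots,x_i^d]\equiv d^i[\log x_1,\dots,\log x_i]\pmod{dL_{i+1}}.
\]
So the groups $(N\cap M_1)M_i$ form a subnormal series from $M_1$ down to $N\cap M_1$, whose $c$ factors have exponent dividing $d^c$. We may take $m=d^{c^2+1}$.
\end{proof}

For the rest of this section, $N$ is torsion-free nilpotent of finite rank and $\B$ is an $\alpha$--confining bornology on $N$.

\begin{lem}\label{lem:roots}
Let $X\subseteq N$ and $m\ge1$. If $\{x^m:x\in X\}$ is bounded, then so is $X$.
\end{lem}

\begin{proof}
If $N$ is abelian, this follows from Corollary \ref{cor:abelian}. In general, let $Z$ be the center of $N$. The quotient $N/Z$ is torsion-free, so by induction on the class the image of $X$ in $N/Z$ is bounded. Hence we can write each $x\in X$ as $x=b_xz_x$, where $z_x\in Z$ and the $b_x$ form a bounded set. The elements $z_x^m=b_x^{-m}x^m$ form a bounded subset of $Z$. By the abelian case, so do the $z_x$.
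\end{proof}

\begin{prop}\label{prop:nilpotent}
There is a unique family $\fk$ such that $\B=\{X\subseteq N:\log X\in\B_\fk\}$. It is $\alpha$--invariant, and $\alpha$ contracts each $\fd_v/\fk_v$. Inclusion of bornologies corresponds to inclusion of families.
\end{prop}

\begin{proof}
Let $m$ be as in Lemma \ref{lem:m}. Applying that lemma to the free nilpotent group of rank two gives a group word $w$ with $m(\log x+\log y)=\log w(x,y)$ for all $x,y\in N$. Let $\B^+$ consist of the sets $X\subseteq\Lambda$ with $\exp(mX)\in\B$. For $a,b\in\Lambda$,
\[
\exp(m(a+b))^m=w(\exp ma,\exp mb).
\]
By Lemma \ref{lem:roots}, $\B^+$ is closed under sums, so it is a bornology on $\Lambda$. It is $\alpha$--confining, with trap $\{a:\exp(ma)\in Q\}$. Lemma \ref{lem:roots} also shows that $X\in\B$ if and only if $\log X\in\B^+$. So Corollary \ref{cor:abelian} provides $\fk$.

Conversely, if $\B$ is defined by a family $\fk$, then $\B^+=\B_\fk$. Uniqueness and the last statement therefore follow from Corollary \ref{cor:abelian} as well.
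\end{proof}

\section{Hyperbolic structures of groups of finite rank}

\subsection{Quasi-parabolic structures}

In this subsection, $G$ is any group with a nilpotent normal subgroup $N$ such that $G/N$ is virtually abelian. By Lemma \ref{lem:basic}(c), $\H_\chi(G)$ is empty unless $\chi(N)=0$, so we assume that $\chi(N)=0$.

Choose $t$ with $\chi(t)>0$ whose image in $G/N$ is central. To find one, take an element with $\chi>0$ in an abelian normal subgroup of finite index in $G/N$, and multiply its finitely many conjugates. Then $\kappa(G)\subseteq N$, and $\alpha$ preserves every coset of $N$.

\begin{defn}
A bornology $\B$ on $N$ is \emph{compatible} with $\chi$ if it is $\alpha$--confining and satisfies the following condition.
\begin{enumerate}[(U)]
\item For each $B\in\B$ there is $B'\in\B$ such that every $g\in\Sigma$ satisfies $\alpha^k(g)B\alpha^k(g)^{-1}\subseteq B'$ for all $k$ large enough in terms of $g$.
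\end{enumerate}
\end{defn}

\begin{prop}\label{prop:reduction}
Restricting the bounded sets to $N$ is an isomorphism from $\H_\chi(G)\cup\{\ell_\chi\}$ to the opposite of the poset of compatible bornologies on $N$, ordered by inclusion. The structure $\ell_\chi$ corresponds to the bornology in which $N$ is bounded.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}(a), the restriction $\B$ of a structure is compatible. By Lemma \ref{lem:basic}(b), the bounded sets of the structure are the members of
\[
\B^G=\{X\subseteq G:\chi(X)\text{ is bounded and }\kappa(X)\in\B\}.
\]
Both statements hold trivially for $\ell_\chi$. So restriction is an order-reversing embedding, and we must show that it is onto.

Let $\B$ be compatible, with trap $Q$, and let $X\subseteq\Sigma$ belong to $\B^G$. By Lemma \ref{lem:sum}, the elements $b_k(g)$ with $g\in X$ form a member of $\B$. By \eqref{eq:bk},
\[
g=b_k(g)^{-1}\alpha^k(g),\qquad g^{-1}=\alpha^k(g^{-1})\,b_k(g).
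\]
Together with (U), this shows that for each $B\in\B$, the union of the conjugates of $B$ by elements of $X\cup X^{-1}$ lies in $\B$. Multiplying by boundedly many factors $t^{\pm1}$ extends this to all $X\in\B^G$. It now follows from \eqref{eq:cocycle} that $\B^G$ is a bornology. If $X\subseteq N$, the first displayed formula puts each $g\in X$ in $b_k(g)^{-1}Q$ for large $k$. So $\B^G$ restricts to $\B$ on $N$.

Put $B_0=\{g\in\Sigma:\kappa(g)\in Q\}$. For $g\in\Sigma$ and large $k$, the element $\alpha^k(g)\in Ng$ lies in $B_0$, since $\kappa(\alpha^k(g))=\alpha^k(\kappa(g))$. Hence $G=G_1B_0$, where $G_1=N\rtimes\langle t\rangle$. The members of $\B^G$ contained in $G_1$ are the sets bounded with respect to $Q\cup\{t^{\pm1}\}$. It follows that $\B^G$ is the family of $S$--bounded sets, where $S=Q\cup\{t^{\pm1}\}\cup B_0^{\pm1}$.

The group $G_1$ acts coboundedly on $\Gamma(G,S)$. By the Schwarz--Milnor Lemma, this action is equivalent to its action on $\Gamma(G_1,Q\cup\{t^{\pm1}\})$. So $\Gamma(G,S)$ is hyperbolic by \cite[Proposition 4.6]{CCMT}. If $N\in\B$, then $[S]=\ell_\chi$.

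Otherwise $Q\neq N$, so the action is non-elementary and $[S]$ is quasi-parabolic. Its Busemann character vanishes on $N$ and is bounded on $B_0$. As $G=G_1B_0$, it equals $c\chi$ for some $c\ne0$. If $c<0$, then $\B$ is also $\alpha^{-1}$--confining, and $N=\bigcup_{k\ge0}\alpha^{-k}(Q)$ is bounded. This is a contradiction, so $[S]\in\H_\chi(G)$.
\end{proof}

For a locally compact group $M$, give $\Aut(M)$ the topology of uniform convergence on compact sets of automorphisms and their inverses.

\begin{prop}\label{prop:model}
Let $[S]\in\H_\chi(G)$. Suppose that $G$ acts by automorphisms on a locally compact group $M$, and that its bounded sets have relatively compact image in $\Aut(M)$. Let $j\colon N\to M$ be an equivariant homomorphism such that $X\subseteq N$ is bounded if and only if $j(X)$ is relatively compact. Then $[S]$ contains an action on a millefeuille space. This space can be taken to be a Heintze group if $M$ is a connected Lie group. It can be taken to be a locally finite regular tree if $M$ is totally disconnected and $\chi(G)$ is discrete.
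\end{prop}

\begin{proof}
By \eqref{eq:cocycle}, the formula $\rho(g)=(\chi(g),j(\kappa(g)),g|_M)$ defines a homomorphism $\rho\colon G\to\R\times(M\rtimes\Aut(M))$. By Lemma \ref{lem:basic}(b), a set $X$ is bounded if and only if $\rho(X)$ is relatively compact. Let $L$ be the closure of $\rho(G)$.

Restricting the first two coordinates to relatively compact open neighborhoods of the identity defines an open subset $L_0\subseteq L$. Its preimage $X_0$ is bounded, and $\rho(X_0)$ is dense in $L_0$. So $L$ is locally compact, and it is generated by the compact closure $C$ of $\rho(S\cup X_0)$.

The action of $G$ on $\Gamma(L,C)$ is cobounded and has the same bounded sets as $[S]$. Thus $L$ is non-elementary hyperbolic. It is amenable because $\rho(G)$ is dense. In the two special cases it is a Lie group or totally disconnected, respectively. Now apply Theorem \ref{thm:ccmt}. The induced action of $G$ is cobounded and again has the same bounded sets as $[S]$.
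\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The group $\tau(G)$ has a finite characteristic series whose factors are finite or abelian. A torsion abelian group of finite rank is a union of finite characteristic subgroups. Also, the structures in which a given normal subgroup is bounded are exactly the structures pulled back from the quotient. So, by repeated use of Lemma \ref{lem:basic}(d), $G$ and $G/\tau(G)$ have the same quasi-parabolic structures, and we may assume that $\tau(G)=1$.

If $\chi(N)\ne0$, then $\H_\chi(G)$ is empty and $\chi$ is not a positive multiple of a weight, so there is nothing to prove about $\chi$. Assume that $\chi(N)=0$, and choose $t$ as in the previous subsection. Note that every $G$--invariant subspace of $\fn_v$ is an ideal, since it is preserved by $\ad(\log n)$ for all $n\in N$.

\begin{lem}\label{lem:contracted}
A quotient module $E=\fd_v/\fk_v$ is $\chi$--contracted if and only if $t$ contracts $E$ and
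\begin{equation}\label{eq:limsup}
\sup_{g\in\Sigma}\ \limsup_{k\to\infty}\|\alpha^k(g)\|_E<\infty .
\end{equation}
Consequently there is a largest $\chi$--contracted quotient $V_{\chi,v}$, and the $\chi$--contracted quotients of $\fd_v$ are exactly the quotients of $V_{\chi,v}$.
\end{lem}

\begin{proof}
The two conditions are sufficient, since every element with $\chi$ large has the form $t^jg$ with $j$ large and $g\in\Sigma$, and $\alpha^k(g)\in Ng$.

Suppose that $E$ is $\chi$--contracted. As $N$ is normal and acts unipotently, the eigenvalues of $g$ on $E$ depend only on $Ng$. So $t$ contracts $E$. Translating by a large power of $t$, we find in each coset $Ng\subseteq\Sigma$ an element $\sigma$ with $\|\sigma\|_E$ uniformly bounded. Since $\Sigma$ is symmetric and the determinant is constant on cosets, $|\det\sigma|$ is bounded below. Hence $\|\sigma^{-1}\|_E$ and $\|\kappa(\sigma)\|_E$ are also uniformly bounded.

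Let $\mathcal E$ be the bornology on $N$ of sets with bounded image in $\operatorname{End}(E)$. Since $n$ acts as $\exp(\ad\log n)$, we have $X\in\mathcal E$ if and only if $\ad(\log X)$ is bounded. The map $\ad\colon\Lambda_v\to\operatorname{End}(E)$ vanishes on the ideal $\fk_v$. By \eqref{eq:split}, its image is the sum of a subspace contracted by $\alpha$ and a compact $\alpha$--invariant set. So $\mathcal E$ is $\alpha$--confining.

By Lemma \ref{lem:sum} and \eqref{eq:bk}, the norms $\|\alpha^k(\sigma)\|_E$ are bounded uniformly in $k\geq 0$ and $\sigma$. Finally, if $g=n\sigma$, then $\alpha^k(n)$ lies in a fixed trap of $\mathcal E$ for large $k$. This proves \eqref{eq:limsup}.

The two conditions pass to quotients, submodules and finite direct sums, which gives the last statement.
\end{proof}

\medskip\noindent\emph{Proof of (a).}
Almost all $V_{\chi,v}$ vanish, because the eigenvalues of $t$ are units at almost all places. By Propositions \ref{prop:reduction} and \ref{prop:nilpotent} and Lemma \ref{lem:contracted}, it suffices to prove the following claim. The compatible bornologies on $N$ are those defined by the $G$--invariant families $\fk$ for which every $E_v=\fd_v/\fk_v$ is $\chi$--contracted.

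Let $\B$ be compatible, and let $\fk$ be given by Proposition \ref{prop:nilpotent}. As $\B$ is the restriction of a bornology on $G$, it is $G$--invariant. By uniqueness, so is $\fk$. Applying (U) to a finite set whose logarithms span $\fn$ gives \eqref{eq:limsup}. So each $E_v$ is $\chi$--contracted.

Conversely, let $\fk$ be such a family. Only the finitely many places with $E_v\ne0$ impose a condition on bounded sets. Let $M$ be the product, over these places, of the nilpotent groups $\exp(\fn_v/\fk_v)$. The sets $X$ with $\log X\in\B_\fk$ are those with relatively compact image in $M$, so they form a bornology. By \eqref{eq:split} it is $\alpha$--confining.

To check (U), fix $g\in\Sigma$ and use \eqref{eq:split} again. For large $k$, the norm of $\alpha^k(g)$ on $E_v$ is bounded independently of $g$, by \eqref{eq:limsup}. Moreover $\alpha^k(g)C_v=t^k(gC_v)$, and $gC_v$ is compact. For large $k$ this set therefore lies in the sum of $C_v$ and the unit ball of $E_v$. This proves (U). \qed

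\medskip\noindent\emph{Proof of (b).}
Suppose that $V_{\chi,v}=\fd_v/\fk_v$ is non-zero. Each of its weights tends to $+\infty$ with $\chi$, so it is a positive multiple of $\chi$. The weights of $\fn_v/\fd_v$ are zero, since $G$ preserves the compact open subgroup $\Lambda_v/\fd_v$. Every weight of the nilpotent Lie algebra $\fn_v/\fk_v$ is a sum of weights of its abelianization. So that abelianization has a non-zero weight, which must be a positive multiple of $\chi$. It is also a weight of $\fn_v/[\fn_v,\fn_v]$.

Conversely, suppose that $\fn_v/[\fn_v,\fn_v]$ has a weight $c\chi$ with $c>0$. Its generalized weight space is a $G$--invariant direct summand. Let $E$ be an irreducible quotient of this summand. We may choose $G_0\geq N$ with $G_0/N$ abelian. By Clifford's theorem, $G_0$ acts diagonalizably on $E\otimes\overline\Q_v$. Hence $\|g\|_E=O(e^{-c\chi(g)})$. Since $t$ contracts $E$, the subspace $U_v\subseteq\fd_v$ maps onto $E$. So $V_{\chi,v}\ne0$.

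There are only finitely many non-zero weights, because $G_0/N$ is finitely generated. \qed

\medskip\noindent\emph{Proof of (c).}
Apply Proposition \ref{prop:model} to the group $M$ from the proof of (a). A bounded subset of $G$ conjugates a finite subset of $N$ into a bounded set. So it acts on each $\fn_v/\fk_v$ by uniformly bounded operators, and so does its inverse. If all $E_p$ vanish, then $M$ is a connected Lie group. If $E_\infty=0$, then $M$ is totally disconnected, and $\chi(G)$ is discrete because $\chi$ is a multiple of a $p$--adic weight. \qed

\section{Metabelian groups}

Let $G$ be finitely generated and metabelian. We apply Proposition \ref{prop:reduction} with $N=A$, written additively. Here $\alpha^k(g)$ acts on $A$ in the same way as $g$. So (U) says that $\bigcup_{g\in\Sigma}gB$ is bounded whenever $B$ is.

We will use the following fact twice. If $F$ is a field receiving a ring homomorphism from $\Z\Delta/\Ann(A)$, then $A\otimes_{\Z\Delta}F\ne0$ by Nakayama's Lemma. So there is a non-zero $\Z\Delta$--linear map $A\to F$.

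\subsection{The characters that occur}

\begin{proof}[Proof of Theorem \ref{thm:meta}(a)]
Given a field $F$ as in the statement, choose a non-zero $\Z\Delta$--linear map $\varphi\colon A\to F$. The sets on which $|\varphi|$ is bounded form a compatible bornology, in which $A$ is unbounded. So $\H_\chi(G)\neq\emptyset$.

Conversely, let $\B$ be compatible with $A\notin\B$. By (U), we may enlarge the trap $Q$ so that $qQ\subseteq Q$ whenever $\chi(q)\ge0$. Replacing $t$ by a power and rescaling $\chi$, we may assume that $t(Q+Q)\subseteq Q$ and $\chi(t)=1$. We claim that, for finite sums,
\begin{equation}\label{eq:kraft}
\sum_i2^{-\chi(q_i)}\le\tfrac12\quad\Longrightarrow\quad\sum_iq_iQ\subseteq Q .
\end{equation}
Indeed, $q_iQ\subseteq t^{k_i}Q$ with $k_i=\lfloor\chi(q_i)\rfloor$. After adding further summands, we may assume that $\sum 2^{-k_i}=1$. Unless there is only one summand, the largest exponent $k$ occurs twice, and we merge two summands using $t^kQ+t^kQ\subseteq t^{k-1}Q$. The claim follows by induction.

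For $r\in\Z\Delta/\Ann(A)$, let $\|r\|$ be the infimum of $\sum|n_q|2^{-\chi(q)}$ over all representatives $\sum n_qq$ of $r$. This is a submultiplicative seminorm. If $\|1\|<1$, then $\|1\|=0$. In that case, given $a\in t^{-j}Q$, we represent $1$ with weight at most $2^{-j-1}$ and deduce from \eqref{eq:kraft} that $a=1\cdot a\in Q$. This would make $A$ bounded.

Hence $\|1\|=1$, and the completion of $\Z\Delta/\Ann(A)$ is a non-zero Banach ring. By Berkovich's theorem \cite[Theorem 1.2.1]{Ber}, it carries a non-zero multiplicative seminorm $|\cdot|\le\|\cdot\|$. Applying this inequality to $q$ and $q^{-1}$ gives $|q|=2^{-\chi(q)}$. We take for $F$ the field of fractions of the quotient by the kernel of $|\cdot|$.
\end{proof}

\subsection{Dimension at most one}

Assume that $\dim A\le1$. We first construct a completion of $A$. The torsion subgroup $A_{\rm tor}$ is a finitely generated module, so it is killed by some integer $e\ge1$. The quotient $\overline A=A/A_{\rm tor}$ has finite rank, since $\overline A\otimes\Q$ is finitely generated over a finitely generated $\Q$--algebra of dimension zero. The natural map $A\to\overline A\oplus A/eA$ is injective with finite cokernel.

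\begin{lem}
There is $s\in\Delta$ such that $A/eA$ is finitely generated over $\Z[s^{\pm1}]$.
\end{lem}

\begin{proof}
The module $A/eA$ has a finite filtration with factors $\Z\Delta/\mathfrak p$. Each factor is a finite field or a one-dimensional domain whose field of fractions is a global function field. These function fields have only finitely many places at which $\Delta$ does not consist of units. Choose $s$ to be a non-unit at all of them. This is possible because $\Delta$ is not a finite union of subgroups of infinite index. Then each factor is integral at every place where $s$ is a unit. So it is integral, and hence finite, over $\Z[s^{\pm1}]$.
\end{proof}

The ring $\mathcal A=(\Z/e\Z)((s))\times(\Z/e\Z)((s^{-1}))$ is locally compact, Artinian, and flat over $(\Z/e\Z)[s^{\pm1}]$. Put
\[
\Omega_{\rm tor}=(A/eA)\otimes_{(\Z/e\Z)[s^{\pm1}]}\mathcal A,\qquad \Omega=\Omega(\overline A)\oplus\Omega_{\rm tor}.
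\]
As a $\Z[s^{\pm1}]$--module, $A/eA$ has a finite filtration whose factors are finite or isomorphic to some $\F_p[s^{\pm1}]$. Tensoring with $\mathcal A$ kills the former, and embeds the latter as a cocompact lattice in $\F_p((s))\times\F_p((s^{-1}))$. By flatness, $A/eA\to\Omega_{\rm tor}$ satisfies (C1). Hence so does $\iota\colon A\to\Omega$.

Next we decompose $\Omega$ as a finite direct sum of closed submodules $\Omega_i$, each with a weight $\omega_i\colon\Delta\to\R$. From $\Omega(\overline A)$ we take the real generalized weight spaces and the $p$--adic generalized weight spaces of non-zero weight. We collect what remains at the finite places into one summand of weight zero. The $\mathcal A$--algebra generated by $\Delta$ in $\operatorname{End}(\Omega_{\rm tor})$ is Artinian, so it is a product of local rings. These decompose $\Omega_{\rm tor}$. Their residue fields are local fields, and the corresponding weights are $q\mapsto-\log|q|$.

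Each totally disconnected summand $\Omega_i$ has a discrete weight, and has the following two properties.
\begin{itemize}
\item If $\omega_i(q)\ge0$, then the positive powers of $q$ map each compact set into a fixed compact set.
\item If $\omega_i(q)>0$, then $q$ contracts $\Omega_i$.
\end{itemize}
For the summands of $\Omega(\overline A)$ this is linear algebra. For a summand of $\Omega_{\rm tor}$, let $\pi\in\{s,s^{-1}\}$ be the variable with positive weight. If $\omega_i(q)\ge0$, then $q$ is integral over the compact ring $(\Z/e\Z)[[\pi]]$, since this holds modulo a nilpotent ideal. This gives the first property. Applying it to $q^k\pi^{-1}$ for large $k$ gives the second.

In particular, (C2) holds for every $t$, with $U=\bigoplus_{\omega_i(t)>0}\Omega_i$. Let $\nu(q)$ be the logarithm of the unipotent part of $q$ on $\Omega_\infty=A\otimes\R$. The map $\nu$ is additive.

\begin{defn}\label{def:V}
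The module $V_\chi$ is the direct sum of the $\Omega_i$ with $\omega_i\in\R_{>0}\chi$, with its real part divided by the span of the images of the operators $\chi(q)\nu(q')-\chi(q')\nu(q)$ for $q,q'\in\Delta$. We denote the kernel of the projection $\Omega\to V_\chi$ by $K_\chi$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:meta}(b)]
Let $K$ and $K'$ be closed $t$--invariant subgroups of $\Omega$, and suppose that $t$ contracts $\Omega/K'$. If $\B_K\subseteq\B_{K'}$, then, as in Corollary \ref{cor:abelian}, the image of $K$ in $\Omega/K'$ is relatively compact. Being $t$--invariant, it is trivial. So $\B_K\subseteq\B_{K'}$ if and only if $K\subseteq K'$.

Let $\B$ be compatible. By Proposition \ref{prop:abelian}, $\B=\B_K$ with $K\supseteq P$. Applying the previous paragraph to $qK$ and $K$ shows that $K$ is a submodule. The image of $A$ in $\Omega/K$ is dense, because $\Omega=\iota(A)+t^kF$ for all $k$. So (U) implies that $\Sigma$ maps each compact subset of $\Omega/K$ into a fixed compact set. As $t$ contracts $\Omega/K$, we obtain:
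\begin{equation}\label{eq:star}
q\to0\text{ uniformly on compact subsets of }\Omega/K\text{ as }\chi(q)\to+\infty .
\end{equation}
Conversely, if a closed submodule $K$ satisfies \eqref{eq:star}, then $\B_K$ is clearly compatible. We now show that \eqref{eq:star} holds if and only if $K\supseteq K_\chi$.

First consider a real quotient module of $\Omega_\infty$. Condition \eqref{eq:star} on it forces all of its weights to be positive multiples of $\chi$. If they are, the semisimple parts of the elements of $\Sigma$ are bounded. So \eqref{eq:star} holds exactly when $\nu$ is bounded on $\Sigma$, that is, when $\nu(q)=\chi(q)\nu_0$ for a fixed operator $\nu_0$. Thus the real part of $V_\chi$ is the largest quotient vector space of $\Omega_\infty$ satisfying \eqref{eq:star}.

Suppose that $K$ satisfies \eqref{eq:star}. Then $\B_K$ is compatible, so $K\supseteq P$ by the first two paragraphs. By Lemma \ref{lem:subgroups}, $K\cap\Omega_\infty$ is a subspace and $\Omega_\infty/(K\cap\Omega_\infty)$ is a direct factor of $\Omega/K$. So $K$ contains the real part of $K_\chi$. If $\Omega_i$ is totally disconnected and $\omega_i\notin\R_{>0}\chi$, choose $q$ with $\chi(q)>0\ge\omega_i(q)$. For $x\in\Omega_i$, the points $q^{-k}x$ stay in a compact set. So $x=q^k(q^{-k}x)$ vanishes in $\Omega/K$. Hence $K\supseteq K_\chi$.

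For the converse, let $\Omega_i$ be totally disconnected with $\omega_i\in\R_{>0}\chi$. Then $\chi(\Delta)$ is cyclic. The finitely generated group $\ker\chi\le\Delta$ maps each compact subset of $\Omega_i$ into a fixed compact set. So $\Omega_i$ satisfies \eqref{eq:star}. Therefore $V_\chi$ and all its quotients do.

Proposition \ref{prop:reduction} now gives the isomorphism of posets. The height is finite by Lemma \ref{lem:subgroups}, and $V_\chi=0$ unless $\chi$ is a positive multiple of one of the finitely many $\omega_i$.

Finally, we apply Proposition \ref{prop:model} with $M=\Omega/K$. Given a compact neighborhood $C$ of $0$ and any neighborhood $O$ of $0$, condition \eqref{eq:star} gives $j$ such that $\Sigma$ maps $t^jC$ into $O$. So the symmetric set $\Sigma$ is equicontinuous, and it has relatively compact orbits. By Ascoli's theorem, its image in $\Aut(M)$ is relatively compact. The same follows for every bounded subset of $G$.
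\end{proof}

\subsection{Dimension at least two}

\begin{lem}\label{lem:valuations}
Suppose that $\dim A\ge2$. There are a surjection $\chi\colon\Delta\to\Z$, pairwise incomparable prime ideals $\mathfrak p_0,\mathfrak p_1,\ldots$ of $\Z\Delta$ containing $\Ann(A)$, and real valuations $v_i$ on the fields $F_i=\operatorname{Frac}(\Z\Delta/\mathfrak p_i)$, such that $v_i(q)=\chi(q)$ for all $q\in\Delta$.
\end{lem}

\begin{proof}
Let $R$ be a quotient of $\Z\Delta/\Ann(A)$ which is a domain of dimension $d\ge2$. Some $q\in\Delta$ is transcendental over the prime field in $\operatorname{Frac}R$. The $q$--adic valuation extends to a discrete valuation $v$ of the finitely generated field $\operatorname{Frac}R$. Let $\chi$ be the positive multiple of $v|_\Delta$ with image $\Z$, and choose $t\in\Delta$ with $\chi(t)=1$.

The subring $R_+\subseteq R$ generated by $\ker\chi$ and $t$ is a finitely generated domain with $R_+[t^{-1}]=R$. So it has dimension $d$. The element $t$ is not a unit of $R_+$, because $v\ge0$ on $R_+$ and $v(t)>0$. By the dimension theory of finitely generated $\Z$--algebras, $R_+/tR_+$ has dimension $d-1\ge1$. Hence infinitely many maximal ideals $\mathfrak m$ of $R_+$ contain $t$.

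For each such $\mathfrak m$, extend $t$ to a system of parameters at $\mathfrak m$. A minimal prime over the other parameters gives a prime $\mathfrak q\subseteq\mathfrak m$ with $t\notin\mathfrak q$ and $\dim R_+/\mathfrak q=1$. Each such $\mathfrak q$ lies in only finitely many maximal ideals containing $t$. So we obtain infinitely many distinct, and hence incomparable, primes $\mathfrak q_i\subseteq\mathfrak m_i$.

Let $\mathfrak p_i$ be the preimage of $\mathfrak q_iR$ in $\Z\Delta$. Let $v_i$ be a discrete valuation of $F_i$ dominating the localization of $R_+/\mathfrak q_i$ at $\mathfrak m_i$, scaled so that $v_i(t)=1$. It vanishes on $\ker\chi$, which consists of units of $R_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meta}(c)]
Use the notation of Lemma \ref{lem:valuations}, and lift $t$ to $G$. Choose non-zero $\Z\Delta$--linear maps $\varphi_i\colon A\to F_i$, and put $w_i=v_i\circ\varphi_i$. After multiplying $\varphi_i$ by a power of $t$, we may assume that $w_i\ge0$ on a fixed finite generating set of the module $A$. Then $w_*(a)=\inf_iw_i(a)>-\infty$ for all $a\in A$.

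For $i<j$, incomparability gives an element of $\Z\Delta\setminus\mathfrak p_i$ lying in $\mathfrak p_l$ for all $l<j$ with $l\ne i$. Multiply it by a power of $t$ and by an element of $A\setminus\ker\varphi_i$. In this way we obtain $a_{ij}\in A$ such that
\[
w_i(a_{ij})\le-j,\qquad w_l(a_{ij})=\infty\quad\text{for }l<j,\ l\ne i.
\]
Choose $0\le c_0\le c_1\le\cdots$ such that $c_j+w_*(a_{ij})\ge0$ for all $i<j$. For a non-empty set $J\subseteq\N$, put
\[
w_J=\inf_{l\in J}(w_l+c_l).
\]
Then $w_J(a\pm b)\ge\min\{w_J(a),w_J(b)\}$ and $w_J(qa)=\chi(q)+w_J(a)$. So the sets on which $w_J$ is bounded below form a compatible bornology $\B_J$, in which $A$ is unbounded. Let $[S_J]\in\H_\chi(G)$ be the corresponding structure.

If $J\subseteq J'$, then $\B_{J'}\subseteq\B_J$. If instead there is $i\in J\setminus J'$, then $w_{J'}(a_{ij})\ge0$ for all $j>i$, whereas $w_J(a_{ij})\le c_i-j$. In that case $\B_{J'}\not\subseteq\B_J$. Hence $[S_J]\preccurlyeq[S_{J'}]$ if and only if $J\subseteq J'$. The sets $J$ containing $0$ give a copy of $2^\N$.

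By \eqref{eq:cocycle}, the set $H_J=\{g\in\ker\chi:w_J(\kappa(g))\ge0\}$ is a subgroup. It satisfies $\alpha(H_J)\le H_J$ and $\bigcup_k\alpha^{-k}(H_J)=\ker\chi$. So $G$ is an ascending HNN extension of $H_J$ with stable letter $t$. By Lemma \ref{lem:basic}(b), $[S_J]=[H_J\cup\{t^{\pm1}\}]$. This is the structure of the action on the Bass--Serre tree \cite[Section 3.1]{AR1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
If $G$ has finite rank, then so does each $G'$. Theorem \ref{thm:main} and Proposition \ref{prop:shape} then bound the length of chains in $\H(G')$.

Suppose that $G$ has infinite rank. By the Lie--Kolchin theorem, some finite index subgroup $G'$ is triangularizable, so $N=[G',G']$ is torsion-free nilpotent. If $N/[N,N]$ had finite torsion-free rank, so would every lower central factor of $N$. Then $N$, and hence $G$, would have finite rank. So $N/[N,N]$ has infinite torsion-free rank. As we saw in the previous subsection, its dimension is then at least two. Theorem \ref{thm:meta}(c) gives a copy of $2^\N$ in $\H(G'/[N,N])$, which pulls back to $\H(G')$.
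\end{proof}

\end{document}
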